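\documentclass[prb,twocolumn,amsmath,amssymb,floatfix]{revtex4}

\begin{document}

\title{Exact high-density Landau interaction functions and Fermi liquid parameters of the two-dimensional homogeneous electron gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Landau interaction functions govern the low-energy behavior of a Fermi liquid. For the two-dimensional homogeneous electron gas (2D HEG), quantum Monte Carlo estimates of these functions are limited by finite-size errors. We calculate them in closed form in the thermodynamic limit, through orders $r_s^2$ and $r_s^3\ln r_s$ in the density parameter. At second order the interaction between antiparallel spins vanishes at every angle except backscattering, where it is a delta function. Screening turns this into a peak whose shape we also obtain. We find $(1+F_l)/m^\ast$ for every angular momentum $l$, in both spin channels of the paramagnetic gas and in the ferromagnetic gas. This reduces all the Fermi liquid parameters $F_l$ to the effective mass $m^\ast$. In particular, $F_l^s-F_l^a=-(-1)^lr_s^2/4+\ldots$ and the spin mass is $1+r_s^2/4+\ldots$. The known expansions of the compressibility and spin susceptibility are recovered as checks.
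\end{abstract}

\maketitle

\section{Introduction}

The homogeneous electron gas (HEG) is the reference system for interacting electrons in metals and semiconductors.\cite{giuliani} Its low-lying excitations are quasiparticles, described by an effective mass $m^\ast$ and by interaction functions that depend on the angle between two points on the Fermi surface. The Fourier components of these functions are the Fermi liquid parameters. Only the lowest of them are tied to the equation of state. The others control spin currents and the response of the Fermi surface to changes of shape.

In two dimensions these quantities have proved hard to determine. Kwon \textit{et al.}\cite{kwon} and later Drummond and Needs\cite{dn} calculated them by quantum Monte Carlo (QMC) methods. Drummond and Needs found that their extrapolated values violated the compressibility and spin-susceptibility sum rules. They therefore recommended values inferred from total energies and energy bands, a route that supplies only $F_0^s$, $F_0^a$, and $F_1^s$.

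Analytical results are similarly restricted. The leading high-density behavior follows from statically screened exchange,\cite{janak,saraga} and further corrections have been estimated with the random phase approximation or model local fields.\cite{rice,ting,yarlagadda} The energy is known exactly through order $r_s\ln r_s$,\cite{rajagopal,isihara,chesi,loos} and recent work has addressed its next logarithm\cite{imoto} and the static polarization,\cite{dassarma} but neither gives the angular dependence of the interaction. Second-order interaction functions are known for short-range forces in two dimensions.\cite{engelbrecht} For the three-dimensional HEG they have been studied both numerically\cite{vdmc} and analytically.\cite{marques} To our knowledge, the complete second-order functions of the 2D HEG have not been obtained.

In this work we derive them in closed form, together with the logarithmic term of third order. The main results are Eqs.\ (\ref{eq:Dangle}), (\ref{eq:peak}), and (\ref{eq:Xangle}) for the interaction functions and Eq.\ (\ref{eq:main}) for the parameters. One number, the effective mass, is left as an input.

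In Sec.\ \ref{sec:method} we identify the diagrams that contribute. We evaluate them and compare with earlier results in Sec.\ \ref{sec:results}, and we conclude in Sec.\ \ref{sec:conclusions}. Hartree atomic units are used.

\section{Expanding the Landau energy functional \label{sec:method}}

\subsection{Parameterization of the interaction}

Consider $N$ electrons in an area $A=\pi r_s^2N$, with $g=2$ occupied spin species for a paramagnet and $g=1$ for a ferromagnet. The expansion parameter is
\begin{equation}
\alpha=1/k_F=\sqrt{g}\,r_s/2 .
\end{equation}
We measure wavevectors in units of $k_F$ and energies in units of $k_F^2$. The Coulomb interaction is then $v(q)=2\pi\alpha/q$ and the screening wavevector is $q_s=g\alpha$.

The interaction function $f_{\sigma\sigma'}$ is the second derivative of the energy with respect to the occupation numbers $n_{{\bf k}\sigma}$ and $n_{{\bf k}'\sigma'}$. For two points on the Fermi circle separated by an angle $\theta$ we write
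\begin{equation}
\frac{A}{2\pi}f_{\sigma\sigma'}(\theta)=D(\theta)+\delta_{\sigma\sigma'}X(\theta).
\end{equation}
For $0\le\theta\le\pi$ we use the abbreviations
\begin{equation}
s=\sin\frac{\theta}{2},\quad c=\cos\frac{\theta}{2},\quad w={\rm artanh}\,s ,
\end{equation}
and $Q=|{\bf k}-{\bf k}'|=2s$.

Let $D_l=(2\pi)^{-1}\int_0^{2\pi}D\cos(l\theta)\,d\theta$, and define $X_l$ likewise. In the normalization of Ref.\ \onlinecite{dn},
\begin{equation}
F_l/m^\ast=X_l+\eta gD_l .
\end{equation}
Here $\eta=1$ for $F_l^s$ and for the ferromagnetic parameters, and $\eta=0$ for $F_l^a$. Galilean invariance\cite{giuliani} gives $1/m^\ast=1-X_1-gD_1$, so that
\begin{equation}
\lambda_l\equiv\frac{1+F_l}{m^\ast}=1+X_l-X_1+g(\eta D_l-D_1).
\label{eq:lambda}
\end{equation}
The stiffness $\lambda_l$ is the energy cost of deforming the Fermi circle with angular momentum $l$, relative to the cost in the free gas.

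We expand at fixed $l$. An expansion written as a function of $\theta$ means the distribution with the corresponding harmonics. Because only differences of the $X_l$ enter Eq.\ (\ref{eq:lambda}), a delta function in $X$ at $\theta=0$ has no effect on $\lambda_l$.

\subsection{Ordering of the diagrams \label{sec:counting}}

We order the diagrams for the energy of a smoothly deformed Fermi sea by the infrared power counting of Gell-Mann and Brueckner.\cite{gb} A similar counting for the undeformed 2D HEG is given in Ref.\ \onlinecite{imoto}. As with the high-density energy, the results are statements of many-body perturbation theory; we do not claim mathematical control of the full series.

When the diagrams are drawn with the screened interaction $W$, three kinds of momentum transfer occur.

(i) A \textit{hard} line has $q\sim1$ and costs a factor $\alpha$.

(ii) A \textit{soft} line has $q\sim\omega\sim\alpha$ and $W\sim1$. Each independent soft integration costs $\alpha^3$. A fermion loop with soft legs, summed over the orderings of the legs, is of order unity.\cite{neumayr} This holds for any smooth Fermi sea, because the sum is a density response function whose long-wavelength limit, given by the Vlasov equation, is homogeneous of degree zero. Derivatives with respect to the shape of the sea have the same degree. A diagram with $n_h$ hard lines and $n_s$ soft integrations is therefore of order $\alpha^{n_h+3n_s}$, up to logarithms from the range $\alpha\ll q\ll1$.

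(iii) \textit{Collinear} lines connect electrons within an angle $q\sim\alpha$ of one diameter of the Fermi circle, with energy and normal momentum transfers of order $q^2$. A diagram with $n$ such lines has $n+1$ integrations, each of order $q^5$, and $2n$ propagators, each of order $q^{-2}$. There are of order $1/q$ independent diameters, so the energy is of order $q^{n+4}$. A uniform displacement of a patch of the Fermi surface drops out of the energy denominators, while a tilt through an angle $\nu$ enters as $\nu/q$. Two derivatives thus cost at most $q^{-2}$, and the contribution to $\lambda_l$ is of order $\alpha^{n+2}$.

Through order $\alpha^3$, the only contributions from small transfers are $(n_h,n_s)=(0,1)$ and the collinear term with $n=1$. Both belong to the series of ring diagrams, which is therefore the only source of $\alpha^3\ln\alpha$ terms. Hence first-order exchange, the ring series, and the unscreened second-order exchange diagram give $\lambda_l$ with an error $O(\alpha^3)$.

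\subsection{Ring diagrams}

At imaginary frequency $\omega=qu$ the screened interaction is
\begin{equation}
W=\frac{2\pi\alpha}{q+q_sh(q,u)},
\end{equation}
where $h=1-(2/q)\,{\rm Re}\sqrt{(q/2+iu)^2-1}$ is the normalized Lindhard function. It satisfies $0<h\le1$, with $h(q,0)=1$ for $q\le2$ and
\begin{equation}
h_0(u)\equiv h(0,u)=1-|u|/\sqrt{1+u^2}.
\end{equation}
Adding an electron at ${\bf k}$ changes the polarizability by $P_{\bf k}/A$, where
\begin{equation}
P_{\bf k}=\frac{1}{\Delta_+-i\omega}+\frac{1}{\Delta_-+i\omega},\quad
\Delta_\pm=\frac{q^2}{2}\pm{\bf k}\cdot{\bf q}.
\end{equation}

The first derivative of the exchange and ring energies is the on-shell self-energy. Up to a constant, it is the sum of an imaginary-axis integral and a residue,\cite{giuliani}
\begin{eqnarray}
\Sigma_\sigma({\bf k})&=&\int\frac{d^2q}{(2\pi)^2}\bigg\{\frac12\int\frac{d\omega}{2\pi}\,WP_{\bf k}\nonumber\\
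&&{}+\left[\Theta(-\Delta_+)-n_{{\bf k}+{\bf q},\sigma}\right]W^{\rm r}(q,\Delta_+)\bigg\},\qquad
\end{eqnarray}
where $W^{\rm r}$ is the real part of $W$ at real frequency.

We differentiate again, using $\delta W=-W^2P_{{\bf k}'}/A$. The square bracket vanishes when ${\bf k}$ is on the Fermi circle, so only its explicit occupation number contributes to the derivative of the residue. This gives the known ring form of the interaction,\cite{rice,ting}
\begin{eqnarray}
X_{\rm ring}&=&-\frac{\alpha}{Q+q_s},\label{eq:Xring}\\
D&=&-\frac{\alpha^2}{2\pi}\int_0^\infty\! dq\int_0^\infty\! du\,
\frac{q^2\langle P_{\bf k}P_{{\bf k}'}\rangle}{(q+q_sh)^2},\label{eq:Dring}
\end{eqnarray}
where the angle brackets denote an average over the direction $\hat{\bf q}$.

Writing the two denominators of $P_{\bf k}$ as Laplace integrals, we have for $u>0$
\begin{equation}
P_{\bf k}=\frac{2}{q}\int_0^\infty dt\,e^{-ut}\sin\frac{qt}{2}\,e^{-it\hat{\bf q}\cdot{\bf k}}.
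\label{eq:time}
\end{equation}
For $k=1$ its $l$th angular harmonic is $(-i)^lR_l$, with
\begin{eqnarray}
R_l(q,u)&=&\frac{2}{q}\,{\rm Im}\,L_l(u-iq/2),\\
L_l(y)&=&\int_0^\infty\! e^{-yt}J_l(t)\,dt=\frac{(\sqrt{1+y^2}-y)^l}{\sqrt{1+y^2}}.\qquad
\end{eqnarray}
Therefore
\begin{equation}
D_l=-(-1)^l\frac{\alpha^2}{2\pi}\int_0^\infty\! dq\int_0^\infty\! du
\left(\frac{qR_l}{q+q_sh}\right)^2 .
\label{eq:Dl}
\end{equation}
Since $R_l$ is real, the ring contribution to $D_l$ alternates in sign at every density.

\subsection{Second-order exchange}

The second-order exchange energy per unit area is
\begin{eqnarray}
\frac{E_{2x}}{A}&=&\frac{(2\pi\alpha)^2}{2}\sum_\sigma\int\frac{d^2p_1d^2p_2d^2p_3}{(2\pi)^6}
K({\bf p}_1,{\bf p}_2;{\bf p}_3)\nonumber\\
&&{}\times n_1n_2(1-n_3)(1-n_4),
\end{eqnarray}
where ${\bf p}_4={\bf p}_1+{\bf p}_2-{\bf p}_3$ and
\begin{equation}
K({\bf a},{\bf b};{\bf p})=\frac{1}{|{\bf p}-{\bf a}||{\bf p}-{\bf b}|\,({\bf p}-{\bf a})\cdot({\bf p}-{\bf b})}.
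\end{equation}
Principal values are understood. We temporarily omit momentum transfers smaller than $\epsilon$.

The term quartic in $n$ is odd under $(1,2)\leftrightarrow(3,4)$ and vanishes. By symmetry the remaining occupation factor can be replaced by $n_1n_2(1-2n_3)$. Two derivatives then give $X_{2x}=\alpha^2(I_1+I_2)/(2\pi)$, with
\begin{eqnarray}
I_1&=&\int d^2p\,(1-2n_{\bf p})K({\bf k},{\bf k}';{\bf p}),\label{eq:I1}\\
I_2&=&-4\int d^2p\,n_{\bf p}K({\bf k},{\bf p};{\bf k}').\label{eq:I2}
\end{eqnarray}
In $I_2$ we have combined two terms that are equal by reflection.

\section{Results \label{sec:results}}

\subsection{Landau interaction functions}

\subsubsection{Antiparallel spins at second order}

We set $q_s=0$ in Eq.\ (\ref{eq:Dring}), insert Eq.\ (\ref{eq:time}) twice, and restrict the frequency integral to $u>\epsilon$. All the integrals then converge absolutely. The direction average gives $J_0(|t{\bf k}+t'{\bf k}'|)$, the $u$ integral gives $e^{-\epsilon(t+t')}/(t+t')$, and
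\begin{equation}
\int_0^\infty\frac{4\,dq}{q^2}\sin\frac{qt}{2}\sin\frac{qt'}{2}=\pi\min(t,t').
\end{equation}
Put $t=\rho x$, $t'=\rho(1-x)$, and ${\bf k}_x=x{\bf k}+(1-x){\bf k}'$. Then
\begin{eqnarray}
D^{(2)}&=&-\frac{\alpha^2}{2}\int_0^1\! dx\,\min(x,1-x)\int_0^\infty\! d\rho\,\rho e^{-\epsilon\rho}J_0(\rho k_x)\nonumber\\
&=&-\frac{\alpha^2}{2}\int_0^1 dx\,\min(x,1-x)\frac{\epsilon}{(\epsilon^2+k_x^2)^{3/2}}.
\end{eqnarray}
The last factor tends to $2\pi\delta^2({\bf k}_x)$ as $\epsilon\to0$. Two quasiparticles of opposite spin thus interact at this order only if the chord joining them passes through the origin.

We have not assumed that $k=k'$, so the result applies at any spin polarization. In polar coordinates,
\begin{equation}
\delta^2({\bf k}_x)=\frac{\delta(xk-(1-x)k')\,\delta(\theta-\pi)}{xk}.
\end{equation}
For Fermi wavevectors $k_\uparrow\ge k_\downarrow$, expressed in atomic units, we obtain
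\begin{equation}
Af^{(2)}_{\uparrow\downarrow}(\theta)=-\frac{2\pi^2\,\delta(\theta-\pi)}{k_\uparrow(k_\uparrow+k_\downarrow)}.
\label{eq:delta}
\end{equation}
For equal radii this is $D^{(2)}=-(\pi\alpha^2/2)\,\delta(\theta-\pi)$. Comparison with Eq.\ (\ref{eq:Dl}), whose integrand is nonnegative, shows that for every $l$
\begin{equation}
\int_0^\infty dq\int_0^\infty du\,R_l^2=\frac{\pi}{2}.
\label{eq:norm}
\end{equation}
The integral is finite, so the screening can indeed be dropped at leading order.

\subsubsection{The leading correction from screening}

Screening reduces the integral in Eq.\ (\ref{eq:Dl}) by the integral of
\begin{equation}
R_l^2\left[1-\frac{q^2}{(q+q_sh)^2}\right].
\end{equation}
The bracket and its derivative with respect to $h$ are both at most $2q_s/q$. By Eq.\ (\ref{eq:norm}), the range $q>1$ contributes $O(\alpha)$. For $q<1$, both $R_l$ and $h$ are smooth and even in $q$, and $R_l^2=O(u^{-4})$ at large $u$. They can therefore be replaced by their values at $q=0$, with an error $O(\alpha)$.

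The $q$ integral of the bracket is then $2b\ln(1+1/b)-b/(1+b)$, with $b=q_sh_0$. Writing $\Lambda=\alpha^3\ln(1/\alpha)$, we find
\begin{equation}
D_l=-(-1)^l\left[\frac{\alpha^2}{4}-\frac{g}{\pi}C_l\Lambda\right]+O(\alpha^3),
\label{eq:Dlexp}
\end{equation}
where $C_l=\int_0^\infty h_0R_l(0,u)^2\,du$.

With $u=\sinh\xi$ and $z=\tanh\xi$ we have $h_0=1-z$ and $R_l(0,u)=-L_l'(u)=e^{-l\xi}(l+z)\,{\rm sech}^2\xi$. Hence
\begin{equation}
C_l=\int_0^1dz\,\sqrt{1-z^2}\,(1-z)(l+z)^2\left(\frac{1-z}{1+z}\right)^l .
\label{eq:Cl}
\end{equation}
The first four values are
\begin{eqnarray}
C_0=\frac{\pi}{16}-\frac{2}{15},&\quad&C_1=\frac{3\pi}{16}-\frac15,\nonumber\\
C_2=\frac{66}{5}-\frac{63\pi}{16},&\quad&C_3=\frac{483\pi}{16}-\frac{1403}{15}.
\end{eqnarray}

To sum the Fourier series, we remove the powers of $l$ from the integrand by integrating by parts in $\xi$:
\begin{equation}
C_l=\frac{l}{2}-\frac14+\frac14\int_0^\infty d\xi\,\frac{1+3z-4z^3}{\cosh^3\xi}\,e^{-2l\xi}.
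\end{equation}
For $\theta\ne\pi$, summing over all integers $l$ with the weight $(-1)^le^{il\theta}$ takes $|l|$ to $-1/(2c^2)$, a constant to zero, and $e^{-2|l|\xi}$ to $z/(c^2+s^2z^2)$. The remaining integrals are
\begin{eqnarray}
\int_0^1\frac{z\sqrt{1-z^2}}{c^2+s^2z^2}\,dz&=&\frac{w-s}{s^3},\nonumber\\
\int_0^1\frac{(3z^2-4z^4)\sqrt{1-z^2}}{c^2+s^2z^2}\,dz&=&\frac{\pi}{2(1+c)^3}.
\end{eqnarray}
Away from backscattering, the leading antiparallel-spin interaction is therefore
\begin{equation}
D(\theta)=-\frac{g\Lambda}{4\pi}\left[\frac{1}{c^2}-\frac{w-s}{s^3}-\frac{\pi}{2(1+c)^3}\right]+O(\alpha^3).
\label{eq:Dangle}
\end{equation}

\subsubsection{Shape of the backscattering peak}

To resolve the delta function we let $\alpha\to0$ at fixed $lq_s$. For $q$ and $u$ of order $1/l$ we have $h\to1$ and $L_l(y)\to e^{-ly}$, so that $qR_l\to2e^{-lu}\sin(lq/2)$. This limiting form already exhausts the norm in Eq.\ (\ref{eq:norm}), so no other region contributes. Equation (\ref{eq:Dl}) becomes
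\begin{eqnarray}
(-1)^lD_l&\simeq&-\frac{\alpha^2}{\pi l}\int_0^\infty\frac{\sin^2(lq/2)}{(q+q_s)^2}\,dq\nonumber\\
&=&-\frac{\alpha^2}{2\pi}\int_0^\infty\frac{e^{-lq_st}}{1+t^2}\,dt .
\label{eq:largel}
\end{eqnarray}
The second line follows by integrating by parts and rotating the contour.

At $\theta=\pi-q_sx$, the Fourier sum takes $e^{-|l|q_st}$ to $2t/[q_s(t^2+x^2)]$. The $t$ integral is then elementary and gives
\begin{equation}
D(\pi-q_sx)\simeq-\frac{\alpha}{\pi g}\,\frac{\ln|x|}{x^2-1}.
\label{eq:peak}
\end{equation}
By Sec.\ \ref{sec:counting}, each additional line costs a factor $\alpha$ up to logarithms, so this is the leading behavior at fixed $x\ne0$.

The peak has weight $-\pi\alpha^2/2$, as required, and its tail matches the $1/c^2$ term of Eq.\ (\ref{eq:Dangle}). Its height is of \textit{first} order in $\alpha$, comparable to the exchange interaction. The singularity at $x=0$ is the Cooper logarithm.

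\subsubsection{Parallel spins}

To evaluate Eq.\ (\ref{eq:I1}) we treat the wavevectors as complex numbers and use bipolar coordinates, $\tau+i\phi=\ln[(p-k)/(p-k')]$. Then
\begin{equation}
K({\bf k},{\bf k}';{\bf p})\,d^2p=\frac{d\tau\,d\phi}{Q^2\cos\phi}.
\end{equation}
As $\epsilon\to0$ the cutoff becomes $|\tau|<\ln(Q/\epsilon)$. By the inscribed-angle theorem, the Fermi disk is the strip $\theta/2<\phi<\pi+\theta/2$ for a suitable orientation. The principal value of $\int d\phi/\cos\phi$ is zero over a full period and $-2w$ over this strip. Thus
\begin{equation}
I_1=\frac{8w}{Q^2}\ln\frac{Q}{\epsilon}.
\end{equation}

In Eq.\ (\ref{eq:I2}) we use polar coordinates $(q,\psi)$ about ${\bf k}'$, with $\psi$ measured from the inward normal. The disk is $q<2\cos\psi$, and the scalar product in $K$ is $Qq\sin(\psi+\theta/2)$. Hence
\begin{equation}
I_2=-\frac{4}{Q^2}\int_{-\pi/2}^{\pi/2}d\psi\,\frac{\ln(2\cos\psi/\epsilon)}{\sin(\psi+\theta/2)}.
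\end{equation}
Symmetrizing in $\psi$ and putting $x=\sin\psi$ gives
\begin{eqnarray}
I_2&=&-\frac{4}{Q^2}\left[2w\ln\frac{2}{\epsilon}+M(s)\right],\\
M(s)&=&\int_0^1dx\,\frac{s\ln(1-x^2)}{s^2-x^2}.\label{eq:M}
\end{eqnarray}
The cutoff cancels in $I_1+I_2$, leaving
\begin{equation}
X_{2x}=\frac{\alpha^2B}{\pi s^2},\qquad B=w\ln s-\frac{M}{2}.
\label{eq:X2x}
\end{equation}

Now $M={\cal H}[\frac12\ln(1-x^2)]$, where ${\cal H}[\varphi]=\int_{-1}^1\varphi(x)\,dx/(s-x)$. Integration by parts gives the identity
\begin{equation}
(1-s^2)\frac{d{\cal H}[\varphi]}{ds}={\cal H}[(1-x^2)\varphi']+\int_{-1}^1\varphi\,dx .
\end{equation}
It follows that $dM/dw=2\ln2-2sw$, and so
\begin{equation}
\frac{dB}{dw}=\ln\frac{s}{2}+\frac{w}{s}.
\label{eq:dB}
\end{equation}
Since $B=0$ at $\theta=0$,
\begin{equation}
B=\frac{w^2}{2}+w\ln\frac{s}{1+s}-\frac12{\rm Li}_2\!\left(\frac{s-1}{s+1}\right)-\frac{\pi^2}{24}.
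\end{equation}
Adding Eq.\ (\ref{eq:Xring}), we obtain for $\theta\ne0$
\begin{equation}
X(\theta)=-\frac{\alpha}{2s}+\frac{\alpha^2}{s^2}\left[\frac{g}{4}+\frac{B(\theta)}{\pi}\right]+O(\alpha^3).
\label{eq:Xangle}
\end{equation}
The first term is the Hartree-Fock result. The full parallel-spin function is $X+D$.

\subsection{Fermi liquid parameters}

\subsubsection{Harmonics of the exchange part}

We need $X_l-X_0=\pi^{-1}\int_0^\pi(\cos l\theta-1)X\,d\theta$. We use
\begin{equation}
\frac{1-\cos l\theta}{2s^2}=l+2\sum_{j=1}^{l-1}(l-j)\cos j\theta
\label{eq:fejer}
\end{equation}
and the exact decomposition
\begin{equation}
X_{\rm ring}=-\frac{\alpha}{Q}+\frac{\alpha q_s}{Q^2}-\frac{\alpha q_s^2}{Q^2(Q+q_s)}.
\end{equation}
The three terms contribute $2\alpha H_l/\pi$, $-g\alpha^2l/2$, and $g^2l^2\Lambda/(2\pi)+O(\alpha^3)$, respectively, where
\begin{equation}
H_l=\sum_{j=1}^l\frac{1}{2j-1},\qquad H_0=0 .
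\end{equation}

For $X_{2x}$ we first show that $B$ has zero mean. Let $a=\theta/2$ and put $x=\cos a'$ in Eq.\ (\ref{eq:M}). Then
\begin{equation}
\int_0^{\pi/2}\!\frac{s\,da}{s^2-x^2}=\int_0^1\!\frac{dc}{\sin^2a'-c^2}=\frac{{\rm artanh}(\sin a')}{\sin a'}.
\end{equation}
Thus $\int M\,da=2\int w\ln s\,da$, and Eq.\ (\ref{eq:X2x}) gives $\int B\,da=0$.

The other terms of Eq.\ (\ref{eq:fejer}) are integrated by parts. The contribution of $X_{2x}$ is $\alpha^2Y_l$, where
\begin{equation}
Y_l=\frac{4}{\pi^2}\sum_{j=1}^{l-1}\frac{l-j}{j}\,\beta_j,\quad
\beta_j=\int_0^{\pi/2}\!\frac{dB}{da}\sin2ja\,da .
\end{equation}
By Eq.\ (\ref{eq:dB}) and $dw/da=1/c$,
\begin{equation}
\frac{\beta_j+\beta_{j-1}}{2}=\int_0^{\pi/2}\sin[(2j-1)a]\left(\ln\frac{s}{2}+\frac{w}{s}\right)da .
\end{equation}

The logarithm contributes $-(H_j+H_{j-1})/(2j-1)$. For the other term we expand $\sin[(2j-1)a]/s=1+2\sum_{i=1}^{j-1}\cos2ia$. We have $\int_0^{\pi/2}w\,da=2G$, where $G$ is Catalan's constant, and
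\begin{equation}
\int_0^{\pi/2}w\cos2ia\,da=-\frac1i\sum_{r=1}^i\frac{(-1)^{i-r}}{2r-1}.
\end{equation}
Starting from $\beta_0=0$, all the coefficients therefore follow from
\begin{eqnarray}
\beta_j+\beta_{j-1}&=&4G-\frac{2(H_j+H_{j-1})}{2j-1}\nonumber\\
&&{}-4\sum_{1\le r\le i<j}\frac{(-1)^{i-r}}{i(2r-1)}.
\end{eqnarray}
This gives $\beta_1=4G-2$ and $\beta_2=-32/9$. Hence $Y_0=Y_1=0$ and
\begin{equation}
Y_2=\frac{8(2G-1)}{\pi^2},\qquad Y_3=\frac{4}{\pi^2}\left(8G-\frac{52}{9}\right).
\end{equation}

\subsubsection{Results for all angular momenta}

Inserting these harmonics and Eq.\ (\ref{eq:Dlexp}) in Eq.\ (\ref{eq:lambda}), we obtain for every $l\ge0$
\begin{eqnarray}
\frac{1+F_l}{m^\ast}&=&1+\frac{2\alpha}{\pi}(H_l-1)\nonumber\\
&&{}+\alpha^2\left\{Y_l-\frac{g}{4}\left[2l-1+\eta(-1)^l\right]\right\}\nonumber\\
&&{}+\frac{g^2\alpha^3}{\pi}\ln\frac{1}{\alpha}\left[\frac{l^2-1}{2}+C_1+\eta(-1)^lC_l\right]\nonumber\\
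&&{}+O(\alpha^3).
\label{eq:main}
\end{eqnarray}
The lowest coefficients are listed in Table \ref{table:coeffs}. Given $m^\ast$, every parameter follows from $F_l=m^\ast\lambda_l-1$. This is the procedure that Ref.\ \onlinecite{dn} used for $l=0$, now available for all $l$ at high density.

\begin{table}
\caption{Coefficients in $(1+F)/m^\ast=1+a_1r_s+a_2r_s^2+a_3r_s^3\ln r_s+O(r_s^3)$, from Eq.\ (\ref{eq:main}). Parameters without a superscript refer to the ferromagnetic HEG. The ratio is exactly 1 for $F_1^s$ and $F_1$. \label{table:coeffs}}
\begin{tabular}{crrr}
\hline\hline
$F$ & $a_1$ & $a_2$ & $a_3$\\
\hline
$F_0^s$ & $-0.4502$ & $0$ & $0.0216$\\
$F_0^a$ & $-0.4502$ & $0.2500$ & $0.0499$\\
$F_1^a$ & $0$ & $-0.2500$ & $-0.1751$\\
$F_2^s$ & $0.1501$ & $-0.6628$ & $-1.2240$\\
$F_2^a$ & $0.1501$ & $-0.4128$ & $-0.8504$\\
$F_3^s$ & $0.2401$ & $-0.6859$ & $-1.3890$\\
$F_3^a$ & $0.2401$ & $-0.9359$ & $-1.9758$\\
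$F_0$ & $-0.3183$ & $0$ & $0.0019$\\
$F_2$ & $0.1061$ & $-0.0814$ & $-0.1082$\\
$F_3$ & $0.1698$ & $-0.0930$ & $-0.1228$\\
\hline\hline
\end{tabular}
\end{table}

For the paramagnet, $F_l^s-F_l^a=2m^\ast D_l$ and $m^\ast=1+O(r_s\ln r_s)$.\cite{janak} We therefore have a relation that needs no input:
\begin{equation}
F_l^s-F_l^a=-(-1)^l\frac{r_s^2}{4}+O(r_s^3\ln r_s).
\label{eq:alternate}
\end{equation}
The splitting between the two spin channels does not decay with $l$ until $l\sim1/q_s$. Beyond that scale it follows Eq.\ (\ref{eq:largel}).

\subsection{Relationships to other quantities}

\subsubsection{Compressibility and spin susceptibility}

The ratios of the free to the interacting compressibility and spin susceptibility are\cite{giuliani,dn}
\begin{eqnarray}
\lambda_0^s&=&\frac{r_s^4}{4(1+\zeta^2)}\left(\frac{\partial^2}{\partial r_s^2}-\frac{1}{r_s}\frac{\partial}{\partial r_s}\right)E,\nonumber\\
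\lambda_0^a&=&r_s^2\left(\frac{\partial^2E}{\partial\zeta^2}\right)_{\zeta=0},
\label{eq:sumrules}
\end{eqnarray}
where $E$ is the energy per electron and the polarization $\zeta$ is 0 or 1. We have not used these relations, so they test the calculation.

The correlation energy has the form $\varepsilon_0(\zeta)+\varepsilon_\ell(\zeta)r_s\ln r_s+O(r_s)$, with\cite{rajagopal,chesi,loos}
\begin{equation}
\varepsilon_\ell=-\frac{1}{12\sqrt2\,\pi}\int_{-\infty}^\infty\left[\sum_\pm h_0\!\left(\frac{u}{\sqrt{1\pm\zeta}}\right)\right]^3du .
\label{eq:epsl}
\end{equation}
In particular $\varepsilon_\ell(0)=-\sqrt2\,[10/(3\pi)-1]$ and $\varepsilon_\ell(1)=\varepsilon_\ell(0)/(4\sqrt2)$.

First, the constant $\varepsilon_0$ cannot contribute to $\lambda_0^s$. In our calculation the two ring terms $\pm g\alpha^2/2$ cancel, and the second-order exchange term vanishes because $B$ has zero mean.

Second, $C_0+C_1-1/2=(3\pi-10)/12$. Equation (\ref{eq:main}) thus gives $a_3=-\varepsilon_\ell(0)/4$ for the paramagnet and $a_3=-\varepsilon_\ell(1)/8$ for the ferromagnet, as Eq.\ (\ref{eq:sumrules}) requires.

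Third, differentiating Eq.\ (\ref{eq:epsl}) twice gives
\begin{equation}
\varepsilon_\ell''(0)=\frac{3}{\sqrt2\,\pi}\int_0^1z(1-z)^2\sqrt{1-z^2}\,dz .
\end{equation}
This equals $\sqrt2\,(56-15\pi)/(80\pi)$, which is our coefficient $(\sqrt2/\pi)(1/2-C_1)$ for $\lambda_0^a$.

Fourth, Loos and Gill\cite{loos} obtained $\varepsilon_0(\zeta)$ in closed form. Apart from terms that depend on a single spin density, their energy per unit area is
\begin{equation}
\frac{1}{8\pi}\left[k_\uparrow^2\ln\!\left(1+\frac{k_\downarrow}{k_\uparrow}\right)-k_\downarrow^2\ln\!\left(1+\frac{k_\uparrow}{k_\downarrow}\right)-k_\uparrow k_\downarrow\right]
\end{equation}
for $k_\uparrow\ge k_\downarrow$. Its mixed derivative with respect to the densities $k_\sigma^2/(4\pi)$ is $-\pi/[k_\uparrow(k_\uparrow+k_\downarrow)]$. This is the angular average of Eq.\ (\ref{eq:delta}) at every polarization.

\subsubsection{Spin mass}

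The spin current carried by a quasiparticle is determined by the spin mass $m_s=m^\ast/(1+F_1^a)$. Qian \textit{et al.}\cite{qian} estimated it from approximate Landau parameters and local field factors. It does not follow from the equation of state. Equation (\ref{eq:main}) gives
\begin{equation}
m_s=1+\frac{r_s^2}{4}+\sqrt2\left(\frac{3}{16}-\frac{1}{5\pi}\right)r_s^3\ln r_s+O(r_s^3).
\end{equation}
The leading enhancement comes entirely from the backscattering peak.

\subsubsection{Comparison with QMC calculations}

The expansion requires $q_s\ll1$ and $lq_s\ll1$, whereas $q_s=\sqrt2$ for the paramagnet at $r_s=1$. Only rough agreement can be expected at that density.

The truncated series gives $0.550$, $0.800$, and $0.682$ at $r_s=1$ for $\lambda_0^s$, $\lambda_0^a$, and the ferromagnetic $\lambda_0$. Reference \onlinecite{dn} reports $0.533$, $0.691$, and $0.680$ from total energies, and $0.9(2)$, $0.89(8)$, and $0.69(4)$ from its extrapolated interaction functions. For $l\ge2$ the paramagnetic series is not usable at $r_s=1$, since its second-order term exceeds its first-order term.

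The alternation of signs is visible well outside the range of the expansion. For 74 electrons at $r_s=5$, the data of Ref.\ \onlinecite{dn} give $(F_l^s-F_l^a)/m^\ast=-1.79$, $0.24$, and $-0.30$ for $l=0$, 1, and 2. This is the pattern of Eqs.\ (\ref{eq:Dl}) and (\ref{eq:alternate}).

Our results also suggest two points for future simulations. The angular quadrature should resolve the peak of Eq.\ (\ref{eq:peak}), which carries the whole of $F_l^s-F_l^a$ at leading order. Away from this peak, Eq.\ (\ref{eq:delta}) provides a null test of finite-size errors at high density.

\section{Conclusions \label{sec:conclusions}}

We have calculated the Landau interaction functions of the 2D HEG in closed form through orders $r_s^2$ and $r_s^3\ln r_s$. At second order, quasiparticles of opposite spin interact only at backscattering, whatever the spin polarization. As a result, the difference between the symmetric and antisymmetric parameters alternates in sign with a magnitude that is independent of $l$. We have obtained $(1+F_l)/m^\ast$ for all $l$ in the paramagnetic and ferromagnetic phases, and our results satisfy the two sum rules that the direct QMC determination failed.

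We have not calculated the second-order effective mass or the nonlogarithmic $r_s^3$ terms, and the expansion does not give the parameters at $r_s=5$ or $10$. It supplies the exact high-density limit that calculations and parameterizations at those densities must approach.

\end{document}
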